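\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\rI}{\mathrm I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\rs}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ind}{ind}

\title[Non-persistence of conical singularities]{Non-persistence of conical singularities\\ of arbitrary depth}
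\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlotto, Li and Wang proved that, for a generic metric, a stationary integral varifold with only strongly isolated singularities has links of the least possible Morse index. We extend this theorem to iterated conical singularities of any depth whose strata have codimension at least two, with no assumption of stability or integrability. For strata of positive dimension the result is local: in a generic metric no piece of a minimal submanifold, however small, carries a conical stratum of excess index, whatever its other singularities may be. In a generic $\ell$-parameter family of metrics, the total excess index of a varifold with only conical singularities is at most $\ell$. In particular, such varifolds of codimension one are generically smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

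\subsection{Context and geometric motivations}
Which singularities of a minimal submanifold can survive a perturbation of the ambient metric? Carlotto, Li and Wang \cite[Theorem 1.1]{CLW} gave an answer for \emph{strongly isolated} singularities, those having a multiplicity one tangent cone with smooth link. They showed that, for a generic metric on a closed $N$-manifold, if all singular points of a stationary integral varifold are strongly isolated, then all their links have Morse index $N$. This is the value forced by translations.

That theorem gives no information once the varifold has a single singular point of another kind. Such points arise in the most elementary constructions: the product of a singular cone with a line, the product of two singular cones, or the cone over the Clifford football. Complex determinantal varieties have towers of singular strata of any length. The purpose of this article is to treat singularities of this type.

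\subsection{Main results}
Roughly speaking, we call a singular point of an $n$-varifold \emph{conical} if near it the varifold is an almost isometric bi-Lipschitz image of a multiplicity one cone, whose singular points off the spine are in turn conical. Spines of dimension $n-1$ are not allowed; see Definition \ref{def:conical}. Strongly isolated singularities are conical, and the class is closed under products and under taking cones. If $\bC=\bC_0\times\R^j$ with $j$ maximal, and $\Gamma\subset\mathbb S^{N-j-1}$ is the (possibly singular) link of $\bC_0$, the \emph{effective index} of $\bC$ is
\[
\rI(\bC):=\ind(\Gamma)-(N-j)\in\{0,1,\dots,\infty\}.
\]
For regular cones this is the quantity introduced in \cite{CLW}. Throughout, $M$ is a closed manifold of dimension $N\ge3$, we have $2\le n<N$, and ``generic'' refers to Baire category in the $C^\infty$ topology.

\begin{theorem}\label{thm:global}
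For a generic metric $g$ on $M$, every $g$-stationary integral $n$-varifold in $M$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item it is smooth;
\item it has a singular point that is not conical;
\item all its singular points are conical, and all their tangent cones have effective index zero.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{CLW}. For strata of positive dimension much more is true: no assumption on the other singular points is needed, and the varifold need not be defined on all of $M$.

\begin{theorem}\label{thm:local}
For a generic metric $g$ on $M$ the following holds. Let $x$ be a conical singular point of a $g$-stationary integral $n$-varifold in any open subset of $M$. Let $\bC$ be the tangent cone at $x$, or any singular iterated tangent cone at $x$. If the spine of $\bC$ has positive dimension, then $\rI(\bC)=0$.
\end{theorem}

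Both theorems are the case $\ell=0$ of the next one.

\begin{theorem}\label{thm:families}
Let $\ell\ge0$. For a generic smooth family $(g_t)_{t\in[0,1]^\ell}$ of metrics on $M$, every $g_t$ satisfies the conclusion of Theorem \ref{thm:local}. Moreover, every $g_t$-stationary integral $n$-varifold $V$ in $M$ with only conical singular points satisfies
\[
\sum_{x\in\Sing V}\rI(\bC_x)\le\ell ,
\]
where $\bC_x$ is the tangent cone at $x$.
\end{theorem}

The condition $\rI(\bC)=0$ is very restrictive, as two consequences show.

\begin{corollary}\label{cor:hyp}
Let $N=n+1$ and let $g$ be generic. Every conical singular point of a locally defined $g$-stationary integral $n$-varifold is strongly isolated. Every $g$-stationary integral $n$-varifold in $M$ with only conical singular points is smooth.
\end{corollary}

\begin{corollary}\label{cor:sym}
In case (iii) of Theorem \ref{thm:global}, and in Theorem \ref{thm:local}, any of the cones of effective index zero that is invariant under $z\mapsto-z$ is a union of $q$ planes whose intersection has codimension $q(N-n)$. In particular, the only complex cones that can occur there are transverse unions of planes.
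\end{corollary}

\begin{remark}
Alternative (iii) cannot be dropped, since the cones over the Veronese projective planes occur on open sets of metrics \cite{CLWa}. For $N>2n$, two $n$-planes meeting only at the origin form a cone with $\rI=N-2n$. It is realized in every metric by two small minimal discs, so Theorem \ref{thm:local} fails for trivial spines. It also occurs stably when a family with $N-2n$ parameters pushes one nondegenerate closed minimal submanifold across another. The bound in Theorem \ref{thm:families} is then attained.
\end{remark}

\begin{remark}
The statement one would most like is that, generically, $\rI=0$ at \emph{every} conical singular point of \emph{every} stationary integral varifold in $M$. Theorem \ref{thm:local} proves this when the spine is nontrivial. When it is trivial we still need the other singular points to be conical, and we have not been able to remove this hypothesis. Triple junctions, branch points and singular sets with gaps, as in \cite{Sim23}, lie outside our class.
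\end{remark}

\subsection{Previous work}
For area-minimizing hypersurfaces, generic regularity is known up to ambient dimension eleven \cite{HS,Sma,CMS,CMSW}, and Li and Wang \cite{LW} treated locally stable hypersurfaces in dimension eight. In higher codimension generic regularity fails even for minimizers; see Liu \cite{Liu}. Alternative (iii) of \cite{CLW} has been clarified by the index computations and estimates of \cite{RS,BK}, by the persistence theorem of \cite{CLWa}, and by the classification in \cite{CLWb} for $(n,N)=(3,5)$. These four papers concern smooth links.

The closest work on non-isolated singularities is that of Mazzeo and Parker \cite{MP}. They deform the product of a circle with a regular cone whose link has only the index and nullity due to Euclidean motions. For other links they expect the singular curve to survive only for an infinite-codimensional set of boundary values. Theorems \ref{thm:local} and \ref{thm:families} establish a counterpart of this expectation for perturbations of the metric, when the index is in excess.

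\subsection{Approach}
The outline goes back to White \cite{Whi} and, in the singular case, to \cite{LW,CLW}, which build on Edelen \cite{Ede}. One splits the space of minimal submanifolds into countably many pieces, in each of which differences of nearby elements converge to Jacobi fields. In our setting the links are singular and may have infinite index, so the Fredholm theory used in \cite{CLW} is not available. Three ingredients replace it.

First, the Jacobi operator of a link is symmetric on bounded sections, and an \emph{arbitrary} self-adjoint extension suffices to prove a Liouville theorem. A blow-up argument in the style of Simon \cite{Sim97} then compares two minimal submanifolds along a stratum, by induction on its dimension. Definition \ref{def:conical} plays here the role of the no-gap hypothesis of \cite{Sim93}.

Second, a stratum of positive dimension and excess index imposes a condition on the metric at every scale. Over $p$ scales these conditions hold with probability $e^{-cp^2}$, while there are only $e^{Cp}$ distinguishable submanifolds. Entropy comparisons of this kind are due to Kolmogorov and Vitushkin, and were used for elliptic equations by Mandache \cite{Man}.

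Third, at point strata we use Green's identity and linear symplectic algebra in place of an index formula.

\subsection{Organization of the paper}
Section \ref{sec:setup} contains the definitions and Section \ref{sec:cone} the linear analysis. The countable decomposition is constructed in Section \ref{sec:fam}. Sections \ref{sec:local} and \ref{sec:point} treat strata of positive dimension and point strata, and Section \ref{sec:proof} deduces the main results. Green's identity is proved in Appendix \ref{app}.

\section{Notation, setup and preliminary results}\label{sec:setup}

\subsection{Conical points}
We write $g_0$ for the Euclidean metric, $B_r(x)$ for Euclidean balls, and $C,c$ for positive constants. A \emph{minimal set} $\Sigma$ is the support of a $g$-stationary integral $n$-varifold of multiplicity one almost everywhere, and $(g,\Sigma)$ is then called a \emph{pair}. Its rescalings are
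\[
(g,\Sigma)_{x,r}:=\big(g(x+r\,\cdot),\,(\Sigma-x)/r\big).
\]
Pairs \emph{converge} if the metrics converge in $C^3_{loc}$ and the area measures converge weakly. The sets then converge locally in the Hausdorff sense. By Allard's theorem \cite{All} they converge as $C^{2,\alpha}$ graphs near every regular, multiplicity one point of the limit. The regularity scale $\rs(z)$ is the supremum of the $r\le1$ such that $\Sigma\cap B_r(z)$ is the graph over $T_z\Sigma$ of a function $f$ with $|Df|+r|D^2f|\le1$.

A \emph{cone} $\bC$ is a dilation-invariant minimal set in $(\R^N,g_0)$. Its \emph{spine} is the subspace $Y=\{a:\bC+a=\bC\}$. Recall that $a\in Y$ if and only if the density of $\bC$ at $a$ is at least that at $0$, and also if and only if the normal projection $a^\perp$ vanishes almost everywhere on $\bC$. We set $j=\dim Y$, $m=n-j$ and $\Gamma=\bC\cap Y^\perp\cap\mathbb S^{N-1}$.

\begin{definition}\label{def:conical}
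Every regular point of a minimal set $\Sigma$ is \textbf{conical}. A singular point $x$ is \textbf{conical} if there is a cone $\bC$ such that:
\begin{enumerate}[label=(\roman*)]
\item for every $\eps>0$ there are $r>0$ and $\Phi:\R^N\to\R^N$ with $\Phi(0)=0$ and $\Lip(\Phi-\mathrm{id})\le\eps$, such that $\Sigma\cap B_r=\Phi(\bC)\cap B_r$ in normal coordinates at $x$;
\item $\bC$ is \textbf{admissible}: $j\le n-2$, and every point of $\bC\setminus Y$ is a conical point of $\bC$.
\end{enumerate}
A singular point of a stationary integral varifold is conical if the varifold has multiplicity one almost everywhere near it, and it is a conical point of the support.
\end{definition}

By (i), $\bC$ is the unique tangent cone at $x$. The recursion terminates, because for $z\in\bC\setminus Y$ the spine of the tangent cone $T_z\bC$ contains $Y\oplus\R z$. By Simon's theorem \cite{Sim83}, near a strongly isolated singularity the varifold is the graph over its tangent cone of a section $u$ with $|u|/|z|+|\nabla u|\to0$ as $z\to0$. Kirszbraun's extension theorem shows that such a point is conical.

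A pair $(g,\Sigma)$ in $B_R$ is an \emph{$\eps$-copy} of $\bC$ if $\|g-g_0\|_{C^4}\le\eps$ and $\Sigma=\Phi(\bC)\cap B_R$ with $|\Phi(0)|+\Lip(\Phi-\mathrm{id})\le\eps$. By a \emph{chart} we mean a map $\psi:B_{10}\to M$ obtained from a fixed finite atlas and a rational affine map, together with a rational number $c>0$. There are countably many charts. In a chart, $(g,\Sigma)$ is read as $(c\,\psi^*g,\psi^{-1}\Sigma)$. If $x$ is conical, then for every $\eps$ there are arbitrarily small charts in which $(g,\Sigma)$ is an $\eps$-copy of the tangent cone, with $\psi(\Phi(0))=x$. Likewise there are charts near $x$ in which it is an $\eps$-copy of any given iterated tangent cone.

\begin{remark}\label{rem:cover}
Let $\bC$ be admissible and let $(g,\Sigma)$ be an $\eps$-copy of it in $B_{10}$. Then $S=\Phi(Y)$ is the graph of a map $\sigma:Y\to Y^\perp$ with $|\sigma(0)|+\Lip\sigma\le C\eps$. For $x\in S\cap B_5$ and $r\le2$, the pair $(g,\Sigma)_{x,r}$ is a $C\eps$-copy of $\bC$ in $B_2$.

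Now let numbers $\eps_z>0$, $z\in\Gamma$, be given. By compactness, $\Gamma$ is covered by finitely many balls $B_{s_l}(z_l)$ that meet it, with rational centres and rational radii $s_l<1/100$, with the following property. For each $l$ there is $z\in\Gamma$ such that the rescaling at $(z_l,s_l)$ of any sufficiently good copy of $\bC$ in $B_2$ is an $\eps_z$-copy of $T_z\bC$ in $B_{10}$.
\end{remark}

\subsection{Differences of minimal sets}
For two minimal sets $\Sigma,\Sigma'$ and $a\in\R^N$ put
\[
e(U,a):=\sup_{z\in\Sigma\cap U}\dist(z+a,\Sigma'),\qquad e(U):=e(U,0).
\]
Let $L$ be the Jacobi operator on normal sections of $\Reg\Sigma$. For an ambient function $\varphi$ put $\mathcal D\varphi:=\frac n2(\nabla\varphi)^\perp$. The next lemma is standard: subtract the two minimal surface systems and apply Schauder estimates (cf.\ \cite[Appendix A]{CLW}).

\begin{lemma}\label{lem:lin}
Let $(g_i,\Sigma_i)$ and $(g_i',\Sigma_i')$ both converge to $(g,\Sigma)$, with graphing sections $w_i,w_i'$ over compact subsets of an open set $\Omega\subset\Reg\Sigma$. Suppose that $\delta_i\to0$, and that $e_i$ and $\|g_i'-g_i\|_{C^2}$ are $O(\delta_i)$ near each point of $\Omega$. Then $(w_i'-w_i)/\delta_i$ subconverges in $C^2_{loc}(\Omega)$ to some $u$, and along this subsequence:
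\begin{enumerate}[label=(\roman*)]
\item if $(g_i'-g_i)/\delta_i\to\varphi g$ in $C^2_{loc}$ near $\Omega$, then $Lu=\mathcal D\varphi$;
\item if $\Sigma_i\ni z_i\to z\in\Omega$ and $a_i/\delta_i\to a$, then $\dist(z_i+a_i,\Sigma_i')/\delta_i\to\dist(u(z)-a,T_z\Sigma)$.
\end{enumerate}
The last distance equals $|u-a^\perp|(z)$ if $g=g_0$, and is comparable to it in general.
\end{lemma}

\subsection{Green's identity and the effective index}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:green}
A conical point of a minimal set $\Sigma$ has a neighbourhood $U$ in which $\Sing\Sigma$ has finite $\mathcal H^{n-2}$ measure, $1/\rs$ is integrable on $\Sigma$, and
\begin{equation}\label{eq:green}
\int_\Sigma\chi\,\big(\ip{Lu}{v}-\ip{u}{Lv}\big)=\int_\Sigma\ip{u}{\nabla^\perp_{\nabla\chi}v}-\ip{\nabla^\perp_{\nabla\chi}u}{v}
\end{equation}
for all $\chi\in\Lip_c(U)$ and all smooth normal sections $u,v$ on $\Reg\Sigma$ with $u,v,Lu,Lv$ locally bounded in $U$.
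\end{lemma}

On an admissible cone we use coordinates $rw+y$, with $r>0$, $w\in\Reg\Gamma$ and $y\in Y$. Then
\[
L=\partial_r^2+\frac{m-1}{r}\partial_r+\Delta_y-\frac1{r^2}P,
\]
where $m-1-P$ is the Jacobi operator of $\Gamma$ in the unit sphere of $Y^\perp$. The sections $a^\perp$, $a\in Y^\perp$, form an $(N-j)$-dimensional space annihilated by $P$. We define $\ind(\Gamma)$ as the index of
\[
Q(\psi)=\int_\Gamma\ip{P\psi}{\psi}-(m-1)|\psi|^2
\]
on smooth normal sections with compact support in $\Reg\Gamma$.

\begin{remark}\label{rem:index}
The index is unchanged if we allow all bounded smooth sections $\psi$ with $P\psi\in L^1$. Indeed $\Sing\Gamma$ has finite $\mathcal H^{m-3}$ measure (it is empty if $m=2$). So there are cutoffs $\eta_i\in C_c^\infty(\Reg\Gamma;[0,1])$ with $\eta_i\to1$ and $\int|\nabla\eta_i|^2\to0$, and
\[
\int\ip{P(\eta_i\psi)}{\eta_i\psi}=\int\eta_i^2\ip{P\psi}{\psi}+|\nabla\eta_i|^2|\psi|^2\longrightarrow\int\ip{P\psi}{\psi}.
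\]
Testing with the sections $a^\perp$ gives $\rI(\bC)\ge0$.
\end{remark}

\section{Analysis on an admissible cone}\label{sec:cone}

Let $\bC$ be admissible. Apply \eqref{eq:green} to sections independent of $(r,y)$, with $\chi=\chi(r,y)$. This shows that $P$ is symmetric in $L^2(\Gamma)$ on the domain of smooth sections $\psi$ with $\psi$ and $P\psi$ bounded. Being real, it has a real self-adjoint extension by von Neumann's theorem. We fix one, still called $P$, and write $\Pi_J$ for its spectral projections. It need not be bounded below or have discrete spectrum.

For $\beta\in(0,1)$ put $\mu_\beta=\beta(\beta+m-2)\in(0,m-1)$. We call $\beta$ \emph{nonresonant} if $\mu_\beta$ is not an eigenvalue of $P$. This excludes at most countably many values. Let $\nu=(P+(m-2)^2/4)^{1/2}$, with the root taken in $[0,\infty)\cup i[0,\infty)$. The indicial roots are $\gamma^\pm=1-\frac m2\pm\nu$. We have $\operatorname{Re}\gamma^+<\beta$ exactly on the part of the spectrum below $\mu_\beta$.

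\begin{definition}
A smooth normal section $u$ on $\Reg\bC$ is \textbf{$\beta$-tame} if there are $C$ and a continuous $b:Y\to Y^\perp$ such that $|u-b(y)^\perp|\le Cr^\beta$ in $B_r(y)$, for all $y\in Y$ and $r>0$.
\end{definition}

\subsection{Separation of variables}
Let $u$ be $\beta$-tame with $Lu=f\in C_c^\infty(\Reg\bC)$. View $u$ and $f$ as $L^2(\Gamma)$-valued functions of $(r,y)$. The integral of $u$ against a test function of $(r,y)$ is bounded on $\Gamma$. By the equation and an integration by parts, so is its image under $P$. It therefore lies in the domain of $P$. Hence, for every compact interval $J$, the function $u_J=\Pi_Ju$ solves
\begin{equation}\label{eq:sep}
\Big(\partial_r^2+\frac{m-1}r\partial_r+\Delta_y-\frac P{r^2}\Big)u_J=\Pi_Jf
\end{equation}
in the sense of distributions. As $P\Pi_J$ is bounded, $u_J$ is smooth. Interior estimates for $u_J-\Pi_Jb(y)^\perp$, with $y$ frozen, give
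\begin{equation}\label{eq:est}
\|u_J-\Pi_Jb(y)^\perp\|+r\|\partial_ru_J\|\le C_Jr^\beta .
\end{equation}

Suppose $j\ge1$. For $\psi\in C_c^\infty(Y\setminus\{0\})$ with values in the complexified range of $\Pi_J$, set
\begin{equation}\label{eq:Z}
Z(r,y)=\int_Ye^{i\xi\cdot y}\,r^{1-m/2}\,\mathsf X_\nu(|\xi|r)\,\psi(\xi)\,d\xi ,
\end{equation}
where $\mathsf X_\nu$ is one of the modified Bessel functions $\mathsf I_\nu,\mathsf K_\nu$. Then $Z$ solves the homogeneous version of \eqref{eq:sep} and is a Schwartz function of $y$. Consequently
\begin{equation}\label{eq:W}
W(r):=r^{m-1}\int_Y\ip{\partial_ru_J}{Z}-\ip{u_J}{\partial_rZ}\,dy\quad\text{satisfies}\quad W'(r)=r^{m-1}\int_Y\ip{f}{Z}\,dy .
\end{equation}
If $\mathsf X=\mathsf K$, then $Z$ decays exponentially in $r$, so $W(\infty)=0$.

\begin{lemma}\label{lem:liou}
If $\beta$ is nonresonant, every $\beta$-tame solution of $Lu=0$ equals $b(0)^\perp$.
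\end{lemma}

\begin{proof}
Suppose first that $j\ge1$. The function $W$ is constant, so it vanishes if $\mathsf X=\mathsf K$. If $\mathsf X=\mathsf I$, then $Z$ and $r\partial_rZ$ are $O(r^{1-m/2})$ as $r\to0$. By \eqref{eq:est},
\[
W(r)=O(r^{m/2-1+\beta})-r^{m-1}\int_Y\ip{b(y)^\perp}{\partial_rZ}\,dy .
\]
On $\ker P$ we have $\nu=m/2-1$, and $r^{-\nu}\mathsf I_\nu(|\xi|r)$ is smooth at $r=0$. So $W\equiv0$ in this case as well. Since $\mathsf I_\nu,\mathsf K_\nu$ form a fundamental system, sums of solutions \eqref{eq:Z} realize, at any given radius, all Cauchy data whose Fourier transform is smooth and compactly supported away from $0$. Thus $u_J(r,\cdot)$ is a polynomial. It grows sublinearly, so it is constant.

For every $j$, then, $v=\Pi_J(u-b(0)^\perp)$ solves an Euler equation in $r$, and $\|v\|+r\|v'\|\le Cr^\beta$. If $J\subset(-\infty,\mu_\beta)$, the map taking $(v,rv')$ at a radius $r<1$ to its value at radius $1$ has norm at most $Cr^{-\beta+c}$. Letting $r\to0$ gives $v=0$. If $J\subset(\mu_\beta,\infty)$, then $v=r^{\gamma^+}A+r^{\gamma^-}B$ with $\gamma^+\ge\beta+c$ and $\gamma^-<0$. Letting $r\to\infty$ gives $A=0$, and letting $r\to0$ gives $B=0$. Since $\Pi_{\{\mu_\beta\}}=0$, the lemma follows.
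\end{proof}

\subsection{Obstructions due to the index}

\begin{lemma}\label{lem:obs}
Let $I$ be an integer with $1\le I\le\rI(\bC)$. There is $\beta_0=\beta_0(\bC,I)<1$ such that the following holds for every nonresonant $\beta\in(\beta_0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $j\ge1$, there is $f\in C_c^\infty(\Reg\bC)$ for which $Lu=f$ has no $\beta$-tame solution.
\item If $j=0$, there are a $2I$-dimensional space $F\subset C_c^\infty(\Reg\bC)$ of normal sections, $L^2$-orthogonal to all $a^\perp$, and a symplectic form $\omega$ on $F$, such that
\[
\int_\bC\ip{u}{f'}-\ip{f}{u'}=\omega(f,f')
\]
whenever $u,u'$ are $\beta$-tame, $Lu=f\in F$ and $Lu'=f'\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $\Pi_{(-\infty,m-1)}$ is injective on any space of compactly supported sections on which $Q$ is negative definite. So there is a compact interval $J\subset(-\infty,m-1)$, containing $0$, such that $\Pi_J$ has rank at least $N-j+I$. Let $H$ be the orthogonal complement of the sections $a^\perp$ in the range of $\Pi_J$. It is $P$-invariant and $\dim H\ge I$. Choose $\beta_0$ with $\mu_{\beta_0}>\max J$.

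(i) Take $Z\ne0$ as in \eqref{eq:Z}, with $\mathsf X=\mathsf K$ and $\psi$ valued in $H$. As $r\to0$, both $Z$ and $r\partial_rZ$ are $O(r^{2-m-\beta+c})$. Since $Z$ is orthogonal to $b(y)^\perp$, \eqref{eq:est} gives $W(0)=0$. By \eqref{eq:W}, the existence of a tame solution forces $\int_\bC\ip fZ=0$. This fails for some $f\in C_c^\infty(\Reg\bC)$.

(ii) Let $f,f'$ be supported in $\{1\le r\le2\}$ and orthogonal to all $a^\perp$. Subtracting such sections, we may assume $|u|,|u'|\le Cr^\beta$. We argue as in Lemma \ref{lem:liou}. Components of $u,u'$ with compact spectral support above $\mu_\beta$ have the form $r^{\gamma^+}A$ for $r<1$ and $r^{\gamma^-}B$ for $r>2$. Their Wronskian vanishes in both regions, so they do not contribute to the integral. Components below $\mu_\beta$ vanish for $r<1$, so they are the corresponding components of
\[
\int_0^rk(r,s)f(s)s^{n-1}ds,\qquad k(r,s)=(rs)^{1-n/2}\,\frac{\sinh(\nu\log(r/s))}{\nu}\,\Pi_{(-\infty,\mu_\beta)} .
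\]
The operators $k(r,s)=-k(s,r)$ are self-adjoint and uniformly bounded for $r,s\in[1,2]$. The integral in the statement therefore equals
\[
\omega(f,f'):=\int_1^2\!\!\int_1^2\ip{k(r,s)f(s)}{f'(r)}\,(rs)^{n-1}dr\,ds ,
\]
an antisymmetric form that is continuous on $L^2(\bC\cap\{1\le r\le2\})$.

Let $\chi(r)$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Let $Z$ range over the homogeneous solutions of \eqref{eq:sep} with $Z(1),Z'(1)$ in a fixed $I$-dimensional subspace of $H$. The sections $L(\chi Z)$ take values in $H$, and on them $\omega$ is the Wronskian of the $Z$'s, which is nondegenerate. We obtain $F$ by approximating a basis of this $2I$-dimensional space in $L^2$, by sections in $C_c^\infty(\Reg\bC\cap\{1<r<2\})$ orthogonal to all $a^\perp$.
\end{proof}

\section{Canonical families}\label{sec:fam}

\subsection{Key definitions}
The property we carry through the induction says that the distance between two minimal sets cannot concentrate on the singular set.

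\begin{definition}
A family $\cF$ of pairs in $B_{10}$ is \textbf{controlled} if $e_i(B_1)=o(\delta_i)$ whenever two sequences $(g_i,\Sigma_i)$, $(g_i',\Sigma_i')$ in $\cF$ and positive numbers $\delta_i\to0$ satisfy
\[
e_i(B_9)=O(\delta_i),\quad\|g_i'-g_i\|_{C^2}=o(\delta_i),\quad e_i(B_3\cap\{\rs\ge s\})=o(\delta_i)\ \text{ for all }s>0 .
\]
Here $\rs$ refers to $\Sigma_i$. A family \textbf{captures} a cone if, for some $\eps>0$, it contains all its $\eps$-copies in $B_{10}$.
\end{definition}

Fix an admissible cone $\bC$. \emph{Covering data} for $\bC$ consist of finitely many rational balls $B_{s_l}(z_l)$ with $s_l<1/100$, meeting and covering $\Gamma$, and controlled families $\cF_l$, such that $(g,\Sigma)_{z_l,s_l}\in\cF_l$ for every sufficiently good copy $(g,\Sigma)$ of $\bC$ in $B_2$. We assume for now that such data are given. They are constructed in Proposition \ref{prop:count}. We also fix a distance inducing the weak convergence of Radon measures on $B_2$.

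\begin{definition}
The \textbf{canonical family} $\cN(\bC,\eps)$ consists of the pairs $(g,\Sigma)$ in $B_{10}$, each equipped with a map $\sigma:Y\to Y^\perp$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\|g-g_0\|_{C^4}$, $|\sigma(0)|$ and $\Lip\sigma$ are at most $\eps$;
\item for $|y|\le4$ and $0<r\le2$, the point $x(y)=y+\sigma(y)$ lies in $\Sigma$, the area measure of $(g,\Sigma)_{x(y),r}$ is $\eps$-close to that of $\bC$ in $B_2$, and the further rescalings of this pair at $(z_l,s_l)$ belong to $\cF_l$.
\end{enumerate}
\end{definition}

Let $S$ be the graph of $\sigma$ and $\rho=\dist(\cdot,S)$. Given a second element $(g',\Sigma',\sigma')$, put
\[
a(y)=\sigma'(y)-\sigma(y),\qquad E(y,r)=e\big(B_r(x(y)),a(y)\big),\qquad\|h\|_\beta=\sup_{B_{10}}\sum_{d=0}^2\rho^{1-\beta+d}|D^dh| .
\]
Thus $E$ compares the two sets after their strata have been aligned over $y$.

\subsection{Comparison of two elements}

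\begin{lemma}\label{lem:shift}
There is $c>0$ such that, if $\eps$ is small, any two elements of $\cN(\bC,\eps)$ satisfy the following for $|y|,|y'|\le4$ and $r\le1$:
\begin{enumerate}[label=(\roman*)]
\item $c|a(y)|\le e(B_9)$, and $c|a(y)-a(y')|\le E(y,r)$ if $|y-y'|\le r/2$;
\item $c|a(y)|\le E(y,r)+e\big(B_r(x(y))\cap\{\rs\ge cr\}\big)$ if $|a(y)|\le cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts of (i) follow from the inequality
\[
e\big(B_{|b|}(x(y)),a(y)+b\big)\ge c|b|\qquad\text{for }b\in Y^\perp,\ 0<|b|\le1/2 .
\]
Suppose it fails along a sequence with $\eps,c\to0$. Rescaling by $|b|$, we find a unit vector $b\in Y^\perp$ with $(\bC\cap B_1)+b\subset\bC$. The density of $\bC$ at $b$ is then at least that at $0$, so $b\in Y$, which is absurd.

Suppose (ii) fails along such a sequence. Rescale the two sets by $r$ about $x(y)$ and $x'(y)$ respectively, and apply Lemma \ref{lem:lin}(ii) with $\delta=|a(y)|/r$. (This part of the lemma only needs the graphs to converge in $C^1$ and their normalized difference to converge locally uniformly. Here that difference tends to $0$.) We get a unit vector $b\in Y^\perp$ with $b^\perp=0$ on $\Reg\bC\cap B_1$. Again $b\in Y$.
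\end{proof}

\begin{lemma}\label{lem:nc}
Let $\eps$ be small and $\beta>0$. Suppose that two sequences in $\cN(\bC,\eps)$ and $\delta_i\to0$ satisfy $e_i(B_9)\le C\delta_i$ and $E_i(y,r)\le C\delta_ir^\beta$ for $|y|,r\le1$. Suppose also that
\[
e_i(B_3\cap\{\rs\ge s\})+\|g_i'-g_i\|_{C^2(\{\rho\ge s\})}=o(\delta_i)\qquad\text{for all }s>0 .
\]
Then $e_i(B_1)=o(\delta_i)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:shift}(ii), with $r$ fixed but arbitrarily small, gives $\sup_{|y|\le1}|a_i(y)|=o(\delta_i)$. Let $z\in\Sigma_i\cap B_1$, let $y$ be its projection to $Y$, and write $z=x_i(y)+rw$ with $w\in Y^\perp$ a unit vector. Fix a small $s>0$. If $r<s$, then $\dist(z,\Sigma_i')\le Cs^\beta\delta_i+o(\delta_i)$.

Suppose $r\ge s$. As $\eps$ is small, $w$ is close to $\Gamma$ and lies in some $B_{s_l}(z_l)$. Rescale the two pairs at $(x_i(y),r)$ and $(x_i'(y),r)$, and then at $(z_l,s_l)$. The results lie in $\cF_l$, and they come from a ball in $B_3\cap\{\rho\ge s/2\}$. Since $a_i(y)=o(\delta_i)$, they satisfy the three conditions in the definition of a controlled family. So $\dist(z,\Sigma_i')=o(\delta_i)$ along any sequence of such points. Now let $s\to0$.
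\end{proof}

\begin{proposition}\label{prop:holder}
For every nonresonant $\beta\in(0,1)$ there are $\eps,C>0$ such that any two elements of $\cN(\bC,\eps)$ satisfy
\begin{equation}\label{eq:holder}
|a(y)|+r^{-\beta}E(y,r)\le C\big(e(B_9)+\|g'-g\|_\beta\big)\qquad\text{for }|y|\le2,\ 0<r\le1 .
\end{equation}
In particular, $\cN(\bC,\eps)$ is controlled.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:holder} and Lemma \ref{lem:nc}. Let $\Delta=e(B_9)+\|g'-g\|_\beta$. By Lemma \ref{lem:shift}(i), $|a|$ and $E$ are at most $C\Delta$. Put $d(y)=1-|y|/3$ and
\[
\Lambda=\sup\big\{(d(y)/r)^\beta E(y,r):|y|<3,\ 0<r\le d(y)\big\}.
\]
This is finite, since $E(y,r)\le r$. It suffices to show that $\Lambda\le C\Delta$.

Otherwise there are sequences with $\eps_i\to0$ and $\Lambda_i/\Delta_i\to\infty$. Choose $(y_i,r_i)$ achieving half of the supremum. Then $r_i/d(y_i)\to0$. Rescale the two pairs by $r_i$ about $x_i(y_i)$ and $x_i'(y_i)$ respectively, and mark the new quantities with a tilde. The new pairs lie in $\cN(\bC,\eps_i)$ and converge to $(g_0,\bC)$ on all of $\R^N$. Hence
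\[
\delta_i:=\tilde e_i(B_1)=E_i(y_i,r_i)/r_i\to0,\qquad\text{while}\quad\delta_i\ge\tfrac12\Lambda_ir_i^{\beta-1}.
\]
On compact sets disjoint from $Y$, the new metrics differ in $C^2$ by $O(\Delta_ir_i^{\beta-1}+|a_i(y_i)|)=o(\delta_i)$. By the choice of $(y_i,r_i)$, we have $\tilde E_i(y,r)\le3\delta_ir^\beta$ for bounded $y,r$ and large $i$. By Lemma \ref{lem:shift}(i), the maps $\tilde a_i/\delta_i$ are locally uniformly H\"older, and they vanish at $0$.

Lemma \ref{lem:lin} now yields a $\beta$-tame Jacobi field $u$ on $\bC$ with $b(0)=0$. By Lemma \ref{lem:liou}, $u=0$. Points with $\rs\ge s$ accumulate only on $\Reg\bC$, so Lemma \ref{lem:nc} gives $\tilde e_i(B_1)=o(\delta_i)$. This contradicts the definition of $\delta_i$.
\end{proof}

\subsection{Countable decomposition}

\begin{proposition}\label{prop:count}
Covering data can be chosen for all admissible cones so that the following holds. For any set $\mathcal C$ of admissible cones and any function $\eps:\mathcal C\to(0,\infty)$, countably many of the families $\cN(\bC,\eps(\bC))$, $\bC\in\mathcal C$, capture all the cones in $\mathcal C$, with $S$ the image under $\Phi$ of the spine. Moreover, countably many controlled families capture all planes and all admissible cones.
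\end{proposition}

\begin{proof}
We use downward induction on $j$. The family of pairs with $\rs\ge1/2$ on $\Sigma\cap B_1$ is trivially controlled, and by Allard's theorem it captures all planes. Suppose that countably many controlled families capture all planes and all admissible cones whose spine has dimension greater than $j$. By Remark \ref{rem:cover}, each admissible cone with $j$-dimensional spine has covering data built from these families. Fix such data. Only countably many different data occur.

If $\bC'$ is close to $\bC$ and their spines have the same dimension, then the spines are close. If $\bC'$ also has the same data, and is close enough, Remark \ref{rem:cover} shows that $\cN(\bC,\eps(\bC))$ captures $\bC'$. The cones of $\mathcal C$ with given $j$ and given data form a separable metric space, so the first claim follows from the Lindel\"of property. Taking $\eps(\bC)$ from Proposition \ref{prop:holder} completes the inductive step.
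\end{proof}

\section{Meagerness of strata of positive dimension and excess index}\label{sec:local}

From now on $\ell\ge0$ is fixed, and $G$ denotes a smooth family of metrics on $M$ parametrized by $[0,1]^\ell$.

\begin{proposition}\label{prop:local}
Let $\bC$ be admissible, with $j\ge1$ and $\rI(\bC)>0$. There is $\eps>0$ such that, for each chart, the following set is nowhere dense: the set of $G$ for which some $G(t)$, read in the chart, is the metric of an element of $\cN(\bC,\eps)$.
\end{proposition}

Fix $\beta$ and $f$ as in Lemma \ref{lem:obs}(i). After a dilation, $f=\mathcal D\varphi$ for a function $\varphi\in C_c^\infty(\R^N)$ supported away from $\Sing\bC\cup\overline B_{20}$. For $\theta<1/20$ so small that $\varphi$ is supported in $B_{1/\theta}$, set
\[
h_l(z)=\theta^{-l}\varphi(\theta^{-l}z)\,g_0,\qquad l\ge1 .
\]
These tensors have disjoint supports. A set of elements of $\cN(\bC,\eps)$ is a \emph{$p$-cluster} if, for a common tensor $g_*$, each element comes with a decomposition
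\[
g=g_*+\sum_{l=1}^p\tau_lh_l+k,\qquad|\tau_l|\le\eps\theta^l,
\]
and satisfies $|\sigma(0)|\le\eps\theta^p$. We first show that the minimal set determines the coefficients $\tau_l$.

\begin{lemma}\label{lem:coef}
There are $\eps,\theta,C>0$, with $\eps$ small enough for the results of Section \ref{sec:fam}, such that for every $p$ any two elements of a $p$-cluster satisfy
\[
T:=\max_l\theta^{-l\beta}|\tau_l'-\tau_l|\le C\big(e(B_9)+\|k'-k\|_{C^2}\big).
\]
The same bound holds for $\|g'-g\|_\beta$.
\end{lemma}

\begin{proof}
Since $\rho\le C\theta^l$ on the support of $h_l$, we have $\|g'-g\|_\beta\le C(T+\|k'-k\|_{C^2})$, with $C$ independent of $\theta$. So it suffices to bound $T$. Suppose the bound fails for $\eps=\theta=1/i$ and $C=i$. By \eqref{eq:holder}, $|a_i|\le CT_i$ and $E_i(y,r)\le CT_ir^\beta$.

Let $l$ achieve the maximum and put $r_i=\theta^l\to0$. Rescale the two pairs by $r_i$ about $x_i(0)$ and $x_i'(0)$, and set
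\[
\delta_i=|\tau_l'-\tau_l|/r_i=T_ir_i^{\beta-1}\le2/i .
\]
Both sequences converge to $\bC$. The supports of the other tensors $h_{l'}$ escape to the origin or to infinity. The contributions of $k'-k$ and of the shift $a_i(0)$ are $O(T_i)=o(\delta_i)$. So the difference of the metrics, divided by $\delta_i$, subconverges to $\pm\varphi g_0$ in $C^2_{loc}(\R^N\setminus\{0\})$. As in Proposition \ref{prop:holder}, we obtain a $\beta$-tame solution of $Lu=\pm f$. This contradicts the choice of $f$.
\end{proof}

Fix these $\eps$ and $\theta$. Next we show that a cluster has boundedly many distinguishable elements at each scale.

\begin{lemma}\label{lem:branch}
For every $\eta>0$ there is an integer $R$, independent of $p$ and of $\delta>0$, with the following property. Consider $R$ elements of a $p$-cluster, with $\|k\|_{C^2}\le\delta/R$ for each and $e(B_9)\le\delta$ for any two. Then two of them satisfy $e(B_1)\le\eta\delta$ in both orders.
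\end{lemma}

\begin{proof}
Suppose there are counterexamples with $R=i\to\infty$ and $\delta=\delta_i$. The closed subsets of $\overline B_2$ form a compact space in the Hausdorff distance, so $\delta_i\to0$. The areas are bounded in $B_{7/2}$. Pass to a subsequence, and to subsets whose cardinality still diverges, so that all elements of the $i$-th set converge in $B_{7/2}$ to a single limit.

Let $\Omega$ be the regular, multiplicity one part of this limit. Points of $B_3$ with $\rs\ge s$ accumulate in a compact subset of $\Omega$. The strata $S$ consist of singular points, so they do not accumulate in $\Omega$. By Lemmas \ref{lem:coef} and \ref{lem:lin}, the differences of the coefficients $\tau_l$ are $O(\delta_i)$, and the differences of the graphing sections are $O(\delta_i)$ in $C^1_{loc}(\Omega)$.

By the Arzel\`a--Ascoli theorem, the pigeonhole principle and a diagonal argument, we can pick two elements of the $i$-th set for which these differences are $o(\delta_i)$, for every $l$ and locally uniformly on $\Omega$. Only boundedly many $h_l$ have support meeting $\{\rho\ge s\}$. So Lemma \ref{lem:coef} and \eqref{eq:holder} allow us to apply Lemma \ref{lem:nc}, in both orders. This gives $e(B_1)=o(\delta_i)$, a contradiction.
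\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We work in the chart. Fix a family $G$ and an integer $d\ge4$. We shall find a $C^d$-small perturbation of $G$ having a whole neighbourhood outside the set in question. Put $A=N+d+2$ and $\eta=\theta^{4A}$. Let $R$ be given by Lemma \ref{lem:branch} for $\eta\theta/2$. Let $p$ be a large even integer; the constants below do not depend on $p$.

Let $\mathcal W=B_1\cap(\eps\theta^p/N)\mathbb Z^N$. This set has at most $C\theta^{-Np}$ points. Consider
\[
H_\tau=\sum_{w\in\mathcal W}\sum_{l=1}^p\tau_{w,l}\,h_l(\cdot-w),
\]
where the $\tau_{w,l}$ are independent and uniformly distributed in $[-\theta^{Ap},\theta^{Ap}]$. This tensor is supported in $B_2$, and $\|H_\tau\|_{C^d}\le Cp\theta^p$. Call $\tau$ \emph{bad} if there are $t$ and $(g,\Sigma,\sigma)\in\cN(\bC,\eps)$ with
\[
\|g-G(t)-H_\tau\|_{C^2}<\eta^{2p}.
\]
It suffices to show that, for large $p$, some $\tau$ is not bad.

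Divide $[0,1]^\ell$ into at most $C\eta^{-2p\ell}$ cells, on each of which $G$ varies by at most $\eta^{2p}$ in $C^2$. Every $\sigma(0)$ lies within $\eps\theta^p/2$ of some $w\in\mathcal W$. Fix a cell and such a point $w$. The corresponding bad $\tau$ form an open set. We estimate its probability after fixing all $\tau_{w',l}$ with $w'\ne w$. Let $X$ be the set of all $(\tau,g,\Sigma,\sigma)$ that witness badness with these data.

For $1\le l<p$, the rescalings at $(w,\theta^l)$ of the elements of $X$ form a $(p-l)$-cluster. Its coefficients are $\theta^{-l}\tau_{w,l+1},\dots,\theta^{-l}\tau_{w,p}$, and $\|k\|_{C^2}\le2\eta^{2p}\le\eta^l/R$. Define pseudometrics on $X$ by
\[
\mathsf d_l=\theta^{-l}\sup_{B_{9\theta^l}(w)}\big|\dist(\cdot,\Sigma)-\dist(\cdot,\Sigma')\big| .
\]
In the $l$-th rescaling, $e(B_9)\le\mathsf d_l$ if $\mathsf d_l<1$, and $\theta\,\mathsf d_{l+1}$ is at most the larger of the two values of $e(B_1)$. Take a maximal $\frac12\eta^{l+1}$-separated subset for $\mathsf d_{l+1}$ and apply Lemma \ref{lem:branch}. We find that a set of $\mathsf d_l$-diameter at most $\eta^l$ splits into at most $R$ sets of $\mathsf d_{l+1}$-diameter at most $\eta^{l+1}$. To start, the Arzel\`a--Ascoli theorem splits $X$ into $C$ sets of $\mathsf d_1$-diameter at most $\eta$. Hence $X$ splits into at most $CR^p$ classes, in each of which $\mathsf d_l\le\eta^l$ for all $l\le p$.

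Within a class, Lemma \ref{lem:coef} confines $\tau_{w,l+1}$ to an interval of length $C\eta^l$. For $p/2\le l<p$ this length is at most $C\theta^{2Ap}$. Summing over classes, cells and points $w$, the probability that $\tau$ is bad is at most
\[
C\,\eta^{-2p\ell}\,\theta^{-Np}\,R^p\,(C\theta^{Ap})^{p/2}.
\]
This tends to $0$ as $p\to\infty$.
\end{proof}

\section{Meagerness of point strata of excess index}\label{sec:point}

\begin{proposition}\label{prop:point}
For a generic $G$, no metric $G(t)$ admits a minimal set in $M$ with only conical points, and distinct points $x_1,\dots,x_q$ in it, whose tangent cones $\bC_\alpha$ have trivial spine and satisfy $\sum_\alpha\rI(\bC_\alpha)>\ell$.
\end{proposition}

\begin{proof}
\textbf{Step 1: countably many pieces.} Consider such a configuration $(g,\Sigma,x_1,\dots,x_q)$. After discarding some points, choose integers $1\le I_\alpha\le\rI(\bC_\alpha)$ with sum $\ell+1$. Choose a rational $b<1$ larger than all $\beta_0(\bC_\alpha,I_\alpha)$.

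For each admissible $\bC$ there is $\eps(\bC,b)>0$ such that \eqref{eq:holder} holds in $\cN(\bC,\eps(\bC,b))$ for uncountably many $\beta\in(b,1)$, with constants depending on $\beta$. Apply Proposition \ref{prop:count} to these families. We find disjoint charts $\psi_\alpha$ in which $(g,\Sigma)$ belongs to one of countably many such families, with $S=\{\psi_\alpha^{-1}(x_\alpha)\}$. Add finitely many charts avoiding all the sets $\psi_\alpha(B_{1/2})$, in which $(g,\Sigma)$ belongs to one of the countably many controlled families, so that the unit balls of all the charts cover $\Sigma$.

The configurations sharing these numbers, charts and families form a \emph{piece}. There are countably many pieces, and each is second countable for the convergence of pairs. So it suffices to fix a configuration and to find a neighbourhood $\mathcal U$ of it in its piece such that the families $G$ passing through a metric of $\mathcal U$ form a nowhere dense set. For the fixed configuration, choose $\beta_\alpha\in(b,1)$ which is nonresonant for $\bC_\alpha$ and for which \eqref{eq:holder} holds in the chart $\psi_\alpha$.

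\textbf{Step 2: secants.} Let $(g',\Sigma')$ and $(g'',\Sigma'')$ be elements of the piece close to $(g,\Sigma)$. Let $w',w''$ be their graphing sections, and put $D=\sup_{\Sigma'}\dist_g(\cdot,\Sigma'')$. Let $\|\cdot\|_*$ be the sum of the norms $\|\cdot\|_{\beta_\alpha}$ in the charts $\psi_\alpha$ and of the $C^2$ norm outside $\bigcup\psi_\alpha(B_{1/2})$. There is a compact domain $\Omega\subset\Reg\Sigma$ such that, near $(g,\Sigma)$,
\begin{equation}\label{eq:D}
D\le C\Big(\sup_\Omega|w''-w'|+\|g''-g'\|_*\Big).
\end{equation}
Indeed, suppose this fails along an exhaustion of $\Reg\Sigma$, and take $\delta_i=D_i$. Use \eqref{eq:holder} and Lemma \ref{lem:nc} in the charts $\psi_\alpha$, and the definition of a controlled family in the others. We obtain $D_i=o(D_i)$, which is absurd.

Call $(\varphi,u)$ a \emph{secant} if there are two sequences in the piece converging to $(g,\Sigma)$, and $\delta_i\to0$, such that
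\[
D_i=O(\delta_i),\qquad(g_i''-g_i')/\delta_i\to\varphi g\ \text{ in }C^2,\qquad(w_i''-w_i')/\delta_i\to u\ \text{ locally on }\Reg\Sigma .
\]
Then $Lu=\mathcal D\varphi$. The marked points converge by Lemma \ref{lem:shift}(i). By \eqref{eq:holder} and \eqref{eq:D}, there are constant vector fields $a_\alpha$ in the charts $\psi_\alpha$ such that
\begin{equation}\label{eq:sec}
\sup|u|+\sum_\alpha\Big(|a_\alpha|+\sup_{\psi_\alpha(B_{1/2})}\frac{|u-a_\alpha^\perp|}{\dist(\cdot,x_\alpha)^{\beta_\alpha}}\Big)\le C_0\Big(\sup_\Omega|u|+\|\varphi g\|_*\Big).
\end{equation}

Let $\cK$ be the set of all Jacobi fields on $\Reg\Sigma$ that satisfy \eqref{eq:sec} with $\varphi=0$, for some $a_\alpha$. Those with $\sup_\Omega|u|=1$ form a compact subset of $C^0(\Omega)$. Hence there are linearly independent $v_1,\dots,v_\kappa\in\cK$ such that
\[
\pi(u):=\Big(\int_\Omega\ip{u}{v_i}\Big)_{i\le\kappa}\in\R^\kappa
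\]
does not vanish on $\cK\setminus\{0\}$. Choose smooth functions $\varphi_1,\dots,\varphi_\kappa$, supported away from $\Sing\Sigma$, such that the matrix $\big(\int_\Sigma\ip{\mathcal D\varphi_i}{v_{i'}}\big)$ is the identity.

\textbf{Step 3: a space of obstructed perturbations.} We claim that there is a space $\mathbb F\subset C^\infty(M)$, of dimension $\kappa+\ell+1$, such that $(0,0)$ is the only secant with $\varphi\in\mathbb F$ and $\pi(u)=0$.

Let $(F,\omega)$ be the direct sum of the symplectic spaces given by Lemma \ref{lem:obs}(ii) for $(\bC_\alpha,I_\alpha,\beta_\alpha)$. It has dimension $2(\ell+1)$. Make an affine change of the chart $\psi_\alpha$ so that $x_\alpha=0$ and $g(0)=g_0$. For small $\lambda>0$ define $r_\alpha$ by $r_\alpha^{n-2+2\beta_\alpha}=\lambda$.

Given $f=(f_\alpha)\in F$, write $f_\alpha=\mathcal D\phi_\alpha$ on $\bC_\alpha$, where $\phi_\alpha\in C_c^\infty(\R^N\setminus\Sing\bC_\alpha)$ depends linearly on $f$. Consider the functions $r_\alpha^{\beta_\alpha-1}\phi_\alpha(\cdot/r_\alpha)$ on $M$. The sections $a^\perp$ span an $N$-dimensional space on $\bC_\alpha$, and $f_\alpha$ is orthogonal to it. So we can correct $\phi_\alpha$ by $o(1)$ multiples of $N$ fixed functions, in such a way that the image under $\mathcal D$ of the rescaled function is exactly orthogonal on $\Sigma$ to all $a^\perp$. Let $\hat\varphi^\lambda_f$ be the sum over $\alpha$ of the corrected functions. Then $\|\hat\varphi_f^\lambda g\|_*\le C|f|$.

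Translating $\Sigma$ together with the metric shows that $|La^\perp|\le C|a|/\rs$. So this term disappears in the limit of the rescalings
\begin{equation}\label{eq:blow}
r_\alpha^{-\beta_\alpha}(u-a_\alpha^\perp)(r_\alpha\,\cdot).
\end{equation}
For $u=v_i$ these tend to $0$ locally on $\Reg\bC_\alpha$, by Lemma \ref{lem:liou}. Thus $\int\ip{\mathcal D\hat\varphi^\lambda_f}{v_i}=o(\lambda)$. Subtracting $o(\lambda)$ multiples of the $\varphi_i$, we obtain functions $\varphi^\lambda_f$, linear and injective in $f$, with $\int\ip{\mathcal D\varphi_f^\lambda}{v_i}=0$ for all $i$.

Let $X_\lambda$ be the set of unit vectors $f\in F$ for which there is a secant $(\varphi_f^\lambda,u)$ with $\pi(u)=0$. For such secants $\sup_\Omega|u|$ stays bounded as $\lambda\to0$. Otherwise $u/\sup_\Omega|u|$ would subconverge, by \eqref{eq:sec}, to a nonzero element of $\cK$ annihilated by $\pi$. So the left side of \eqref{eq:sec} is bounded, and the rescalings \eqref{eq:blow} subconverge to $\beta_\alpha$-tame solutions on $\bC_\alpha$ with right-hand side $\lim f_\alpha$. Apply \eqref{eq:green} on $\Sigma$ with $\chi=1$, and then Lemma \ref{lem:obs}(ii). For $f,f'\in X_\lambda$ we obtain, uniformly,
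\[
0=\lambda^{-1}\int_\Sigma\ip{u}{Lu'}-\ip{Lu}{u'}=\omega(f,f')+o(1).
\]
Choose a sequence $\lambda\to0$ along which the closures of the $X_\lambda$ converge to a set $X$, possibly empty. The span of $X$ is isotropic, so its dimension is at most $\ell+1$. Choose a subspace $F'$ of dimension $\ell+1$ that meets it only at $0$, and fix $\lambda$ in the sequence with $X_\lambda\cap F'=\emptyset$. Put
\[
\mathbb F=\operatorname{span}\{\varphi_1,\dots,\varphi_\kappa\}\oplus\{\varphi_f^\lambda:f\in F'\}.
\]
Let $(\varphi,u)$ be a secant with $\varphi\in\mathbb F$ and $\pi(u)=0$. By \eqref{eq:green}, $\mathcal D\varphi$ is orthogonal to all the $v_i$, so $\varphi=\varphi_f^\lambda$ for some $f\in F'$. Positive multiples of secants are secants, so $f=0$. Then $u\in\cK$, and therefore $u=0$. This proves the claim.

\textbf{Step 4: conclusion.} There is a neighbourhood $\mathcal U$ such that any two of its elements with $g''-g'=\varphi g+k$ and $\varphi\in\mathbb F$ satisfy
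\begin{equation}\label{eq:lip}
|\varphi|\le C\big(|\pi(w'')-\pi(w')|+\|k\|_{C^2}\big).
\end{equation}
If not, normalize a violating sequence by $\delta_i=|\varphi_i|+D_i$, where $\varphi_i$ now denotes the function in the $i$-th violation. The limit is a secant as in Step 3, so it vanishes. By \eqref{eq:D}, $\delta_i=o(\delta_i)$, a contradiction.

Fix a family $G$. For $\eta>0$, consider the $\varphi$ in the unit ball of $\mathbb F$ such that some $G(t)+\varphi g$ is within $\eta$, in $C^2$, of the metric of an element of $\mathcal U$. By \eqref{eq:lip}, the value of $(t,\pi(w'))\in\R^{\ell+\kappa}$ up to $\eta$ determines $\varphi$ up to $C\eta$. These $\varphi$ are thus covered by $C\eta^{-\ell-\kappa}$ balls of radius $C\eta$, whose total volume in $\mathbb F$ is $O(\eta)$. So there are arbitrarily small $\varphi$ such that a neighbourhood of the family $G+\varphi g$ avoids all metrics of $\mathcal U$. This is what Step 1 requires.
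\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:global}, \ref{thm:local} and \ref{thm:families}]
Apply Proposition \ref{prop:count} to the admissible cones with $j\ge1$ and $\rI>0$, with $\eps(\bC)$ given by Proposition \ref{prop:local}. For a generic $G$, no $G(t)$ carries an element of any of the resulting countably many families, in any chart. Hence none of these cones is a tangent cone, or an iterated tangent cone, at a conical point. Since $\rI\ge0$, this proves the first part of Theorem \ref{thm:families}.

If $V$ has only conical singular points, it is locally a constant multiple of a multiplicity one varifold, so its support is a minimal set. By the first part, only points with trivial spine contribute to the sum. Proposition \ref{prop:point} then gives the second part. Taking $\ell=0$ proves the other two theorems.
\end{proof}

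\begin{proof}[Proof of Corollary \ref{cor:hyp}]
A closed embedded minimal hypersurface of $\mathbb S^{d-1}$, other than an equator, has index at least $d+1$. This classical consequence of Simons' work \cite{Sim68} is recalled in \cite[Section 2]{CLW}. So a singular hypercone with smooth $\Gamma$ has $\rI>0$. If an admissible cone is not regular, taking tangent cones repeatedly leads to a singular cone with smooth $\Gamma$ and $j\ge1$. Theorem \ref{thm:local} excludes this, which proves the first assertion. The second then follows from Theorem \ref{thm:global}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
We use a parity argument of the kind applied to hypersurfaces by Perdomo \cite{Per}. Let $\bC=-\bC$ be admissible with $\rI(\bC)=0$. View normal sections of $\Gamma$ as $\R^N$-valued maps. Even and odd sections are $Q$-orthogonal. The even sections $a^\perp$ account for the whole index. So $Q\ge0$ on the odd sections allowed by Remark \ref{rem:index}.

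For $a,b\in Y^\perp$ consider the odd section $\psi_{ab}(w)=\ip bw\,a^\perp$. Let $A$ be the second fundamental form of $\Gamma$. Since $\Delta\ip bw=-(m-1)\ip bw$ and $\nabla_X^\perp a^\perp=-A(X,a^\top)$, we have
\[
(P-m+1)\psi_{ab}=2A(a^\top,b^\top).
\]
This is integrable by Lemma \ref{lem:green}. Let $b$ range over an orthonormal basis. Then $\sum_b\ip bw\,b^\top=w^\top=0$, so $\sum_bQ(\psi_{ab})=0$. Each $\psi_{ab}$ therefore minimizes $Q$ among odd sections, and $A(a^\top,b^\top)=0$.

Thus $A\equiv0$. Since $\Sing\bC$ is too small to disconnect a plane, $\bC$ is a union of $q$ planes, and $Y$ is their intersection. Each great sphere in $\Gamma$ contributes $N-n$ to the index. Hence $q(N-n)=N-j$.
\end{proof}

\appendix

\section{Green's identity near a conical point}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:green}]
We prove the following by downward induction on $j$. If $\bC$ is a plane or an admissible cone, there are $\eps,C>0$ such that every $\eps$-copy of $\bC$ in $B_{10}$ satisfies
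\[
\mathcal H^{n-2}(\Sing\Sigma\cap B_1)+\int_{\Sigma\cap B_1}\rs^{-1}\le C,
\]
and \eqref{eq:green} holds with $U=B_1$. For planes this follows from Allard's theorem.

Let $\bC$ be admissible, and use Remark \ref{rem:cover}. A point $z\in(\Sigma\setminus S)\cap B_1$ can be written as $x+r'w$, where $x\in S$, $r'$ is comparable to $\rho(z)=\dist(z,S)$, and $w$ is within $C\eps$ of $\Gamma$. So the layer $\Sigma\cap B_1\cap\{r\le\rho\le2r\}$ is covered by $Cr^{-j}$ balls of radius comparable to $r$. In each of them, after rescaling, the inductive hypothesis applies for one of finitely many cones. In this layer, therefore,
\[
\int\rs^{-1}\le Cr^{n-1-j},\qquad\mathcal H^{n-2}(\Sing\Sigma)\le Cr^{n-2-j}.
\]
If $j=n-2$, then $\Gamma$ is smooth and $\Sing\Sigma\cap B_1\subset S$. In all cases, summing over dyadic $r$ gives the two bounds.

Interior estimates give $|\nabla^\perp u|+|\nabla^\perp v|\le C/\rs$ locally, so all terms of \eqref{eq:green} are integrable. By a partition of unity, \eqref{eq:green} holds when $\chi$ vanishes near $S$. If $j\le n-3$, multiply a general $\chi$ by a cutoff that passes from $0$ to $1$ in the layer above. The resulting error is $O(r^{n-2-j})$, which tends to $0$ with $r$.

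If $j=n-2$, then $\Gamma$ is a union of disjoint great circles. So $\Sigma$ is a union of Lipschitz graphs of small slope that meet only along $S$. Each graph is stationary away from $S$, and hence across $S$, because $\mathcal H^{n-1}(S)=0$. By Allard's theorem it is smooth. The set $S$ has locally finite $\mathcal H^{n-2}$ measure, so it has zero capacity in each graph. The bounded sections $u,v$ therefore extend across $S$ as $W^{2,2}_{loc}$ solutions on each graph, and \eqref{eq:green} is the classical identity.
\end{proof}

\end{document}
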